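\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\Kl}{\operatorname{Kl}}

\title[Twists of $\mathrm{GL}_3$ and $\mathrm{GL}_1$ $L$-functions for almost all moduli]{The mixed moment of twists of $\mathrm{GL}_3$ and $\mathrm{GL}_1$ $L$-functions for almost all moduli}
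\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a Hecke--Maass cusp form for $\mathrm{SL}_3(\mathbb Z)$. We evaluate the mean of $L(1/2,F\times\chi)\overline{L(1/2,\chi)}$ over the even primitive characters to an \emph{individual} modulus $q$, for almost all integers $q$ and for almost all primes $q$. Earlier asymptotic formulae required a sum over $q$. We bound the average of the \emph{absolute value} of the error term, with a power saving when $q$ has a factor of suitable size.
\end{abstract}
\maketitle

\section{Introduction}
For the Dirichlet twists of a $\mathrm{GL}_3$ or $\mathrm{GL}_4$ cusp form, first moments of central values have been computed by averaging over the modulus as well as over the character. Luo \cite{Luo} did this for $\mathrm{GL}_3$ with factorable moduli, and Blomer--Li \cite{BL} removed the factorization. Radziwi\l\l--Yang \cite{RY} reached $\mathrm{GL}_4$, again with factorable moduli.

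This paper concerns a mixed moment of degree four. Fix a Hecke--Maass cusp form $F$ for $\mathrm{SL}_3(\mathbb Z)$ and define $E(q)$ by
\begin{equation}\label{Edef}
\sumflat_{\chi\bmod q}L(1/2,F\times\chi)\overline{L(1/2,\chi)}=\phi^\flat(q)L(1,F\times\chi_0)+E(q).
\end{equation}
Here $\chi$ runs over the $\phi^\flat(q)$ even primitive characters modulo $q$, and $\chi_0$ is the principal character modulo $q$. Li--Li--Lin \cite{LLL} considered the squarefree $q\asymp Q$ with a divisor of size $Q_2$. They showed that a smoothly weighted sum of $E(q)$ over these moduli is $O(Q^{15/8+\eps}Q_2^{9/16}+Q^{2+\eps}Q_2^{-1/4})$, which is non-trivial for $Q^\eps\le Q_2\le Q^{2/9-\eps}$. Ghosh--Mitra \cite{GhM} then obtained a power saving for the sum over the full dyadic family.

Both results allow cancellation between different moduli, so neither shows that $E(q)=o(q)$ for any individual $q$. We remove the need for this cancellation.

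\begin{theorem}\label{thm:all}
For any $\eps>0$ we have
\[
\sum_{Q<q\le 2Q}|E(q)|\ll \frac{Q^2}{(\log Q)^{1/2-\eps}}.
\]
\end{theorem}

For the moduli of \cite{LLL} we keep a power saving. We also widen the range of $Q_2$ at both ends and no longer ask that $q$ be squarefree.

\begin{theorem}\label{thm:fact}
Let $\eta>0$ and $1\le Q_2\le Q^{11/45-\eta}$. Let $\mathcal Q$ be the set of $q\in(Q,2Q]$ of the form $q_1q_2$, where $q_2\in[Q_2,2Q_2]$ is squarefree and $(q_1,q_2)=1$. Then for some $\delta=\delta(\eta)>0$ we have
\[
\sum_{q\in\mathcal Q}|E(q)|\ll \frac{Q^2(\log Q)^{O(1)}}{Q_2^{1/4}}+Q^{2-\delta}.
\]
\end{theorem}

The primes have no factorization, and they are too sparse for Theorem \ref{thm:all} to apply to them. They require a separate argument.

\begin{theorem}\label{thm:prime}
For any $\eps>0$ we have
\[
\sum_{\substack{Q<q\le 2Q\\ q\text{ prime}}}|E(q)|\ll\frac{Q^2}{(\log Q)^{5/4-\eps}}.
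\]
\end{theorem}

\begin{cor}\label{cor}
Let $\eps>0$ and $Q\to\infty$. The following holds for all but $O(Q\log\log Q/\log Q)$ integers $q\in(Q,2Q]$ with $q\not\equiv2\pmod 4$, and for all but $O(Q(\log Q)^{-5/4+\eps})$ primes $q\in(Q,2Q]$. The left side of \eqref{Edef} equals $(1+o(1))\phi^\flat(q)L(1,F\times\chi_0)$, and at least $q^{1-\eps}$ primitive characters $\chi\bmod q$ satisfy $L(1/2,F\times\chi)L(1/2,\chi)\ne0$.
\end{cor}

There are no primitive characters when $q\equiv2\pmod4$. All of the results are unconditional; in particular the Ramanujan conjecture is not assumed.

One expects $E(q)\ll q^{1-\delta}$ for every $q$, and we do not prove this. Nor do we save a power in Theorems \ref{thm:all} and \ref{thm:prime}. For that, our method would need at least a power saving in $\sum_{n\le q}A_F(n,1)\Kl_3(n;q)$ for most primes $q$. Thus Theorem \ref{thm:all} does not recover the error term of \cite{GhM} for the signed sum. We have not optimized $\delta$ in Theorem \ref{thm:fact}, so the bound of \cite{LLL} for the signed sum is smaller than ours for some $Q_2$.

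\vspace{2ex}
\textbf{Notation.} We write $n\sim N$ for $N<n\le2N$, and put $\cL=\log Q$, $\cL_2=\log\log Q$ and $\lambda(n)=A_F(1,n)$. The letters $\eps$ and $B$ denote arbitrarily small and arbitrarily large positive constants, and $c$ denotes some positive constant. They may change between occurrences. Implied constants may depend on $F,\eps,B,\eta$. For primitive $\chi\bmod q$ we put $\epsilon_\chi=q^{-1/2}\sum_{x\bmod q}\chi(x)e(x/q)$. A star restricts a sum to primitive characters or reduced residues. The divisor function is $\tau$. An integer is \emph{$z$-rough} if all its prime factors exceed $z$, and \emph{$z$-smooth} if none does.

\section{Proof sketch}
We write $\overline{L(1/2,\chi)}=\bar\epsilon_\chi L(1/2,\chi)$. The sum of $\bar\epsilon_\chi\chi(mn)$ over $\chi$ is roughly $\sqrt q\,e(\pm mn/q)$, which depends smoothly on $q$. Mellin inversion therefore separates $q$ from $m$ and $n$, whatever weight is attached to $q$. The terms $m\asymp M$, $n\asymp N$ contribute to $\sum_q|E(q)|$ at most about
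\begin{equation}\label{sketch}
\frac{Q}{\sqrt T}\int_{|t|\asymp T}\Big|\sum_{n\asymp N}\frac{\lambda(n)}{n^{1/2+it}}\sum_{m\asymp M}\frac1{m^{1/2+it}}\sum_{q\sim Q}\frac{c_q}{q^{1/2+it}}\Big|\,dt,\qquad T=\frac{MN}{Q},
\end{equation}
with unknown bounded $c_q$. This step is a relative of divisor switching \cite{CIS} and of the Motohashi-type reciprocity in \cite{Young}.

For $M\le Q$ and $N\le Q^2$, the mean value theorem bounds \eqref{sketch} by about $Q^2$, the size of the main term. The functional equation and the large values theorem of Guth--Maynard \cite{GM} save a power when $T\le Q^{56/45-\eta}$. What remains is a dual sum of hyper-Kloosterman sums, of length about $Q^{79/45}$. For factorable $q$ we treat it by Cauchy--Schwarz and Poisson summation, following \cite{Luo,RY,LLL}. The other moduli have density $\cL^{-1+\eps}$. For them we apply a large sieve in the style of Wolke \cite{Wolke} to the square root of the $L$-function, whose mean square is about $\cL^{1/2}$.

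For prime moduli we use \eqref{sketch} for all $N$ almost up to $Q^2$. Outside a very small set of $t$, the small prime factors of $m$ and $n$ can be removed, much as in Matom\"aki--Radziwi\l\l\ \cite{MR}. Sieve bounds then save enough logarithms. When $M$ is close to $Q$ we also need the work of Duke--Friedlander--Iwaniec \cite{DFI} and Bettin--Chandee \cite{BC} on determinant equations. The dual sum over $n$ now has length about $q$. We bound it for each $q$ using the multiplicativity of $\lambda$, in the manner of Daboussi and Montgomery--Vaughan \cite{MV}, together with a bilinear estimate of Fouvry--Kowalski--Michel--Sawin \cite{FKMS}.

In Section \ref{sec:setup} we reduce the theorems to five propositions. Section \ref{sec:prelim} collects the tools. Sections \ref{sec:box} and \ref{sec:dual} treat general moduli, and Sections \ref{sec:pbox} and \ref{sec:pdual} treat prime moduli.

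\section{Set up and key propositions}\label{sec:setup}
Throughout, $q\sim Q$ and $Q$ is large. Fix a smooth non-increasing function $V$ with $V=1$ on $[0,1]$ and $V=0$ on $[2,\infty)$, and put $U(x)=V(x)-V(2x)$. We take $V$ in the Gevrey class of order $2$, so that the Mellin transform of $U$ satisfies
\begin{equation}\label{gevrey}
\widetilde U(s)\ll\exp(-c|s|^{1/2})
\end{equation}
in vertical strips. Sums over $M$ and $N$ run over $1,2,4,\dots$. Put
\[
D_N(t,\chi)=\sum_n\frac{\lambda(n)\chi(n)}{n^{1/2+it}}U\Big(\frac nN\Big),\qquad Z_M(t,\chi)=\sum_m\frac{\chi(m)}{m^{1/2+it}}U\Big(\frac mM\Big).
\]
We omit $\chi$ when it is the character modulo $1$. For even primitive $\chi\bmod q$, Poisson summation gives
\begin{equation}\label{poisson}
Z_M(0,\chi)=\epsilon_\chi\sum_{k\ge1}\frac{\bar\chi(k)}{\sqrt k}U^*\Big(\frac{kM}q\Big),
\end{equation}
where $U^*(x)=2\sqrt x\int U(y)y^{-1/2}\cos(2\pi xy)\,dy\ll\min(\sqrt x,x^{-B})$. Consequently
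\begin{equation}\label{GL1}
L(1/2,\chi)=\sum_m\frac{\chi(m)}{\sqrt m}V\Big(\frac mX\Big)+O\big((q/X)^B\big)\qquad(X\ge q).
\end{equation}

\begin{lemma}\label{lem:afe}
Let $(b,r)$ be $(\lambda,3)$ or $(\lambda*1,4)$. For even primitive $\chi\bmod q$ and $X>0$, the value of $\sum b(n)\chi(n)n^{-s}$ at $s=1/2$ is
\[
\sum_n\frac{b(n)\chi(n)}{\sqrt n}V\Big(\frac nX\Big)+\epsilon_\chi^r\sum_n\frac{\overline{b(n)\chi(n)}}{\sqrt n}W_r\Big(\frac{nX}{q^r}\Big).
\]
Here $y^jW_r^{(j)}(y)\ll_j(1+y)^{-B}$, and $\widetilde W_r(s)\ll|s|^{-1}(1+|s|)^{-B}$ for $0<\Re s\le B$.
\end{lemma}
\begin{proof}
Write the first sum as a Mellin integral, move the contour past the pole of $\widetilde V$ at $0$, and apply the functional equation \cite[Theorem 7.1.3]{Goldfeld}. This gives the identity with $\widetilde W_r(s)=-\widetilde V(-s)\gamma^*(1/2+s)/\gamma(1/2-s)$, where $\gamma$ and $\gamma^*$ are the gamma factors of the series and of its dual. The function $s\widetilde W_r(s)$ is holomorphic for $\Re s\ge-1/10$ and decays rapidly in vertical strips. The bounds follow.
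\end{proof}

Let $N_0\asymp Q^{1/2}$ be a power of two. The main term comes from $n\le2N_0$.

\begin{lemma}\label{lem:main}
We have
\[
\sumflat_{\chi\bmod q}\overline{L(1/2,\chi)}\sum_n\frac{\lambda(n)\chi(n)}{\sqrt n}V\Big(\frac n{N_0}\Big)=\phi^\flat(q)L(1,F\times\chi_0)+O(Q^{3/4+\eps}).
\]
\end{lemma}
\begin{proof}
Insert \eqref{GL1} with $X=Q^{1+\eps}$. By a contour shift, the terms $m=n$ give
\[
\phi^\flat(q)\sum_{(n,q)=1}\frac{\lambda(n)}nV\Big(\frac n{N_0}\Big)=\phi^\flat(q)\big(L(1,F\times\chi_0)+O(Q^\eps N_0^{-1/2})\big).
\]
For $(a,q)=1$ we have
\begin{equation}\label{orth}
\sumstar_{\chi\bmod q}\chi(a)=\sum_{r\mid(q,a-1)}\mu(q/r)\phi(r).
\end{equation}
Hence $|\sum^\flat_\chi\chi(n)\bar\chi(m)|\le\sum_\pm(q,m\pm n)$. Since $\sum_{m\le x,\,m\ne n}(q,m\pm n)\ll Q^\eps(x+n)$, the other terms contribute $\ll Q^{1/2+\eps}\sum_{n\le2N_0}|\lambda(n)|n^{-1/2}\ll Q^{3/4+\eps}$.
\end{proof}

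Define
\[
\cB_q(M,N;\omega)=\sumflat_{\chi\bmod q}\bar\epsilon_\chi\sum_{m,n}\frac{\lambda(n)\chi(mn)}{\sqrt{mn}}U\Big(\frac mM\Big)U\Big(\frac nN\Big)\omega\Big(\frac{mn}q\Big).
\]
Let $T_0\ge Q^{6/5}$ and $b=\lambda*1$. Write $\overline{L(1/2,\chi)}=\bar\epsilon_\chi L(1/2,\chi)$ and apply Lemma \ref{lem:afe} with $r=4$ and $X=qT_0$. In the first sum, separate the part with weight $V(n/N_0)$. There the sum over $m$ is $L(1/2,\chi)+O(Q^{-B})$ by \eqref{GL1}, so Lemma \ref{lem:main} applies. We obtain
\begin{equation}\label{decomp}
E(q)=\sum_M\sum_{N>N_0}\cB_q\big(M,N;V(\cdot/T_0)\big)+\cP(q)+O(Q^{3/4+\eps}),
\end{equation}
where only $MN\le16QT_0$ contribute and
\[
\cP(q)=\sumflat_{\chi\bmod q}\epsilon_\chi^3\sum_l\frac{\overline{b(l)\chi(l)}}{\sqrt l}W_4\Big(\frac{lT_0}{q^3}\Big).
\]

\begin{prop}\label{prop:box}
Let $\eta>0$ and $Q^{6/5}\le T_0\le Q^{56/45-\eta}$, and let $\omega$ be $1$ or $V(\cdot/T_0)$. There is $\delta=\delta(\eta)>0$ such that for $N\ge N_0$ and $MN\le16QT_0$,
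\[
\sum_{q\sim Q}|\cB_q(M,N;\omega)|\ll Q^{2-\delta}.
\]
\end{prop}

\begin{prop}\label{prop:dual}
Let $q_2$ be squarefree, and let $\cS$ be any set of $q\sim Q$ with $q_2\mid q$ and $(q_2,q/q_2)=1$. Then
\[
\sum_{q\in\cS}|\cP(q)|\ll\frac{Q\cL^3}{q_2^{1/4}}\sum_{q\in\cS}\tau(q)^{O(1)}+Q^{2+\eps}\Big(\frac{|\cS|}{T_0}\Big)^{1/2}.
\]
\end{prop}

\begin{prop}\label{prop:exc}
Let $\cE$ be the set of $q\sim Q$ with no prime factor in $(\cL^B,Q^{1/10}]$. Then $\sum_{q\in\cE}|\cP(q)|\ll Q^2\cL^{-1/2+\eps}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:fact}]
We may assume that $\eta$ is small. Take $T_0=Q^{56/45-\eta/2}$ in \eqref{decomp}. Summing Proposition \ref{prop:dual} over $q_2$ gives
\[
\sum_{q\in\mathcal Q}|\cP(q)|\ll Q^2\cL^{O(1)}Q_2^{-1/4}+Q^{2+\eps}(QQ_2/T_0)^{1/2}.
\]
The last term is at most $Q^{2-\eta/4+\eps}$, and Proposition \ref{prop:box} bounds the rest of \eqref{decomp}.
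\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $T_0=Q^{6/5}$. If $q\notin\cE$, then either $p\,\|\,q$ for a prime $p\in(\cL^B,Q^{1/10}]$, or $q$ is one of the $O(Q\cL^{-B})$ moduli divisible by the square of such a prime. Apply Proposition \ref{prop:dual} with $q_2=p$ in the first case and with $q_2=1$ in the second. Together with Proposition \ref{prop:box} this gives
\begin{equation}\label{good}
\sum_{q\sim Q,\ q\notin\cE}|E(q)|\ll Q^2\cL^{O(1)-B/4},
\end{equation}
where the $O(1)$ does not depend on $B$. Propositions \ref{prop:box} and \ref{prop:exc} handle $q\in\cE$.
\end{proof}

For prime moduli we let the length of the $n$-sum depend on $M$. Let $M_0\asymp Q\cL^\eps$ be a power of two. For $\nu=1,2,4,\dots$ with $\nu\le2\cL$, put
\[
\cM_\nu=\{M\le M_0:\ \nu\le\log(3+Q/M)<2\nu\},
\]
so that $|\cM_\nu|\ll\nu\cL^\eps$. Let $N_\nu\asymp\nu Q^2\cL^{-3/2}$ be a power of two.

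Remove the sum in Lemma \ref{lem:main} from the moment. In what is left, use \eqref{GL1} with $X=M_0$, and then use Lemma \ref{lem:afe} with $r=3$ and $X=N_\nu$ for $M\in\cM_\nu$. This gives
\begin{equation}\label{decomp2}
E(q)=\sum_\nu\Big(\sum_{M\in\cM_\nu}\sum_{N_0<N\le N_\nu}\cB_q(M,N;1)+\cP_\nu(q)\Big)+E_0(q),
\end{equation}
where
\[
\cP_\nu(q)=\sumflat_{\chi\bmod q}\epsilon_\chi^2\sum_{M\in\cM_\nu}Z_M(0,\chi)\sum_n\frac{\overline{\lambda(n)\chi(n)}}{\sqrt n}W_3\Big(\frac{nN_\nu}{q^3}\Big)
\]
and
\[
E_0(q)\ll Q^{3/4+\eps}+\cL^{-B}\sumflat_{\chi\bmod q}\Big|L(1/2,F\times\chi)-\sum_{N\le N_0}D_N(0,\chi)\Big|.
\]
Lemma \ref{lem:afe} with $X=Q^{3/2}$ and the large sieve show that $\sum_{q\sim Q}|E_0(q)|\ll Q^2\cL^{-B}$.

\begin{prop}\label{prop:pbox}
Let $|\alpha_q|\le1$ be supported on the primes $q\sim Q$. For each $\nu$,
\[
\sum_{M\in\cM_\nu}\ \sum_{\substack{N\le N_\nu\\ MN>Q^{11/5}}}\Big|\sum_q\alpha_q\cB_q(M,N;1)\Big|\ll Q^2\cL^{-5/4+\eps}.
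\]
\end{prop}

\begin{prop}\label{prop:pdual}
For each prime $q\sim Q$ and each $\nu$ we have $\cP_\nu(q)\ll Q\cL^{-1/4+\eps}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:prime}]
Choose $\alpha_q$ with $\alpha_qE(q)=|E(q)|$ and insert \eqref{decomp2}. Proposition \ref{prop:box} covers $MN\le Q^{11/5}$. Propositions \ref{prop:pbox} and \ref{prop:pdual} cover the rest, since there are $O(\cL_2)$ values of $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have $L(1,F)\ne0$ by \cite{JS}. The bounds \eqref{satake} and \eqref{RS} below give $\sum_{p\mid q}|\lambda(p)|/p\ll\log\cL_2$. So for $q\not\equiv2\pmod4$ the main term in \eqref{Edef} has modulus $\gg Q\cL_2^{-O(1)}$. The asymptotic formula now follows by Markov's inequality from \eqref{good}, the sieve bound $|\cE|\ll Q\cL_2/\cL$, and Theorem \ref{thm:prime}.

By Lemma \ref{lem:afe} and the large sieve, $\sum^\flat_\chi|L(1/2,F\times\chi)L(1/2,\chi)|^2\le Q^{1+\eps/2}$ for all but $O(Q^{1-\eps/3})$ moduli. Cauchy--Schwarz then gives the number of non-vanishing twists.
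\end{proof}

\section{Preliminary}\label{sec:prelim}
\subsection{Coefficients and sieves}
The Satake parameters $\alpha_j(p)$ are the roots of $x^3-\lambda(p)x^2+\overline{\lambda(p)}x-1$. Together with \cite{KS}, this gives
\begin{equation}\label{satake}
|\alpha_j(p)|\le\min(2+|\lambda(p)|,\,p^\theta),\qquad\theta=5/14.
\end{equation}
Rankin--Selberg theory (see \cite{LWY} for the second bound) gives
\begin{equation}\label{RS}
\sum_{n\le x}|\lambda(n)|^2\ll x,\qquad\sum_{p\le x}|\lambda(p)|^2\log p\le(1+o(1))x.
\end{equation}
We use the upper bound sieve in the following form. If $k_p\le2$ residue classes modulo each prime $p\le H$ are removed from an interval of length $H\ge2$, then $O(H\prod_{p\le H}(1-k_p/p))$ integers remain.

\begin{lemma}\label{lem:coeff}
Let $0\le u,v\le1$ and $\sum g(n)n^{-s}=L(s,F)^u\zeta(s)^v$. Let $e^{10}\le z\le x$.
\begin{enumerate}
\item[(a)] We have $\sum_{n\le x}|g(n)|^2/n\ll(\log x)^{u^2+v^2+\eps}$.
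\item[(b)] If $g\in\{1,\lambda\}$, the sum of $|g(n)|^2$ over the $z$-rough $n\le x$ is $\ll x(\log x)^\eps/\log z$.
\item[(c)] If $g\in\{1,\lambda\}$, the sum of $|g(n)|^2$ over the $n\le x$ whose $z$-smooth part is at least $y$ is $\ll x(\log z)^{O(1)}y^{-1/\log z}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{satake}, $|g(p^k)|^2\ll k^6(1+|\lambda(p)|^2)p^{2\theta(k-1)}$. With \eqref{RS} this shows that $\sum_p\sum_{k\ge2}|g(p^k)|^2p^{-k}$ converges and that $\sum_{p^k\le x}|g(p^k)|^2\log p^k\ll x$.

The sum in (a) is therefore $\ll\exp(\sum_{p\le x}|u\lambda(p)+v|^2/p)$. Now use \eqref{RS} and
\[
\Re\sum_{p\le x}\frac{\lambda(p)}p=\log|L(1+1/\log x,F)|+O(1)\le O(1).
\]

For (b), let $h$ be the restriction of $|g|^2$ to the $z$-rough integers. Since $\log x\le x/n+\sum_{p^k\|n}\log p^k$, we get
\[
\log x\sum_{n\le x}h(n)\ll x\sum_{n\le x}\frac{h(n)}n\ll x\Big(\frac{\log x}{\log z}\Big)^{1+\eps}.
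\]

The sum in (c) is $\ll x\sum|g(d)|^2d^{-1}(d/y)^{1/\log z}$, where $d$ runs over the $z$-smooth integers. Each Euler factor of this sum is $1+O((1+|\lambda(p)|^2)/p)$, and (c) follows.
\end{proof}

The next lemma adapts Wolke's large sieve for prime moduli \cite{Wolke} to the set $\cE$ of Proposition \ref{prop:exc}.

\begin{lemma}\label{lem:wolke}
With $L=Q^{19/10}$, for any complex $\beta_l$ we have
\[
\sum_{q\in\cE}\ \sumstar_{\chi\bmod q}\Big|\sum_{l\le L}\beta_l\chi(l)\Big|^2\ll Q^2\cL^{-1+\eps}\|\beta\|_2^2.
\]
\end{lemma}
\begin{proof}
By Gauss sums, the left side is at most $\sum_{q\in\cE}\sum^*_{a\bmod q}|\sum_l\beta_le(al/q)|^2$. Suppose that every interval $[x-1/L,x+1/L]$ contains at most $J$ reduced fractions $a/q$ with $q\in\cE$. Then the fractions split into $O(J)$ sets that are $1/L$-spaced modulo $1$, and the additive large sieve gives the bound $O(JL\|\beta\|_2^2)$. It remains to show that $J\ll Q^{1/10}\cL^{-1+\eps}$.

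The points $(a,q)$ lie in the parallelogram $|q|\le2Q$, $|a-qx|\le2Q/L$, of area $16Q^{1/10}$. We may assume that there are at least two, and they are then linearly independent. So the successive minima satisfy $\rho_1\le\rho_2\le1$ and $\rho_1\rho_2\asymp Q^{-1/10}$. In a reduced basis of $\mathbb Z^2$ we have $(a,q)=u_1(a_1,r_1)+u_2(a_2,r_2)$ with $u_i\ll1/\rho_i$. The vector $(a_1,r_1)$ lies in the parallelogram and $2Q/L<1$, so $0<|r_1|\le2Q$.

For fixed $u_2$, the integer $u_1$ avoids one class modulo each prime $p\in(\cL^B,Q^{1/10}]$ with $p\nmid r_1$. Since $1/\rho_1\gg Q^{1/20}$, the sieve leaves $O(\cL^{-1+\eps}/\rho_1)$ values of $u_1$. Summing over $u_2$ completes the proof.
\end{proof}

\subsection{Dirichlet polynomials}
For $T\ge1$ we have the mean value theorem
\begin{equation}\label{MVT}
\int_{-T}^T\Big|\sum_k\beta_kk^{-it}\Big|^2dt\ll T\sum_{|\log(k/k')|\le1/T}|\beta_k\beta_{k'}|\ll\sum_k(T+k)|\beta_k|^2
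\end{equation}
and the hybrid large sieve \cite{Gallagher}
\begin{equation}\label{HLS}
\sum_{d\le\Delta}\ \sumstar_{\psi\bmod d}\int_{-T}^T\Big|\sum_k\beta_k\psi(k)k^{-it}\Big|^2dt\ll\sum_k(\Delta^2T+k)|\beta_k|^2.
\end{equation}
From now on $C(t)$ denotes a polynomial of the form
\begin{equation}\label{Cdef}
C(t)=Q^{-1/2}\sum_{q\sim Q}c_qq^{-it},\qquad|c_q|\le1.
\end{equation}
The next two lemmas are special cases of \cite[Theorem 1.1]{GM} and \cite[Corollary 1]{BC}.

\begin{lemma}[Guth--Maynard]\label{lem:GM}
For $Q^{6/5}\le T\le Q^2$, the set of $|t|\le T$ with $|C(t)|\ge\Lambda$ has measure $\ll Q^\eps(Q\Lambda^{-2}+TQ^{2/5}\Lambda^{-4})$.
\end{lemma}

\begin{lemma}[Bettin--Chandee]\label{lem:BC}
Let $j\ne0$, $1\le M\le Q^2$ and $\Omega\ge2$. Let $h_1,h_2$ be smooth and supported on $[M/2,2M]$, with $h_i^{(k)}\ll_k(\Omega/M)^k$. Let $|\alpha_q|,|\beta_q|\le1$ be supported on $q\sim Q$. Then
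\begin{multline*}
\sum_{mq-m'q'=j}h_1(m)h_2(m')\alpha_q\beta_{q'}\\
=\sum_{(q,q')\mid j}\frac{(q,q')}{qq'}\alpha_q\beta_{q'}\int h_1\Big(\frac{x+j}q\Big)h_2\Big(\frac x{q'}\Big)dx+O(\Omega^{3/2}Q^{39/20+\eps}).
\end{multline*}
\end{lemma}

\subsection{Exponential sums}
Put $\cK_r(l)=r^{-1/2}\sum^*_{\chi\bmod r}\epsilon_\chi^3\bar\chi(l)$. Then
\begin{equation}\label{Kflat}
\sumflat_{\chi\bmod q}\epsilon_\chi^3\bar\chi(l)=\frac{\sqrt q}2\sum_\pm\cK_q(\pm l),
\end{equation}
and $\cK_{rs}(l)=\cK_r(l\bar s^3)\cK_s(l\bar r^3)$ when $(r,s)=1$.

\begin{lemma}\label{lem:K}
If $r$ is a prime power, then $\sum_{l\bmod r}\cK_r(l)e(hl/r)\ll\sqrt r$ for all $h$. If $p\nmid uvh$ is prime, then
\[
\sum_{l\bmod p}\cK_p(ul)\overline{\cK_p(vl)}e(hl/p)\ll\sqrt p.
\]
\end{lemma}
\begin{proof}
The first sum equals $\sum^*_\chi\epsilon_\chi^2\chi(-h)$. This vanishes if $(h,r)>1$, and otherwise equals $r^{-1}\phi(r)S(-\bar h,1;r)+O(1/r)\ll\sqrt r$. For $p\nmid l$ we have $\cK_p(l)=(1-1/p)\Kl_3(l;p)+p^{-2}$, where $\Kl_3$ is the normalized hyper-Kloosterman sum. So the second claim is the known bound for correlations of $\Kl_3$; see the appendix by Birch and Bombieri to \cite{FI}, or \cite[\S6]{Polymath}.
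\end{proof}

Write $\Kl_2(x;q)=q^{-1/2}S(x,1;q)$. For prime $q\nmid a$, the function $x\mapsto\Kl_2(a\bar x;q)$ comes from a sheaf of bounded complexity with geometric monodromy group $\mathrm{SL}_2$. Hence \cite[Theorem 1.1]{FKMS} gives the following lemma, which is needed only for Theorem \ref{thm:prime}.

\begin{lemma}[Fouvry--Kowalski--Michel--Sawin]\label{lem:FKMS}
There is an absolute constant $\kappa\in(0,1/100)$ such that, for prime $q\nmid a$ and $q^{2/5}\le M_1,M_2\le q^{3/5}$,
\[
\sum_{m\sim M_1}\sum_{m'\sim M_2}\alpha_m\beta_{m'}\Kl_2(a\overline{mm'};q)\ll\|\alpha\|_2\|\beta\|_2(M_1M_2)^{1/2}q^{-2\kappa}.
\]
\end{lemma}

\section{Proof of Proposition \ref{prop:box}}\label{sec:box}
If $M>Q^{1+\eps}$, Poisson summation in $m$ shows that $\cB_q$ is negligible. We therefore assume that $M\le Q^{1+\eps}$ and put $T=\max(MN/Q,Q^\eps)$. Then
\begin{equation}\label{Tbounds}
T\le\min(16T_0,NQ^\eps),\qquad MQ\le TQ^2/N.
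\end{equation}

\subsection{Separation of the modulus}
Let $(l,q)=1$ and $q=rs$. The sum of $e(-x/q)$ over the reduced residues $x\bmod q$ with $x\equiv l\pmod r$ equals $\mu(s)e(-l\bar s/r)$ if $(r,s)=1$, and vanishes otherwise. Opening $\bar\epsilon_\chi$ and using \eqref{orth}, we get
\begin{equation}\label{cos}
\sumflat_{\chi\bmod q}\bar\epsilon_\chi\chi(l)=\frac1{\sqrt q}\sum_{\substack{q=rs\\(r,s)=1}}\mu^2(s)\phi(r)\cos\Big(\frac{2\pi l\bar s}r\Big).
\end{equation}
We write $e(l\bar s/r)=e(l/q)e(-l\bar r/s)$ and expand the last factor in characters modulo $s$. Since $s$ is squarefree, a character of conductor $d$ has a coefficient of modulus $\sqrt d/\phi(s)$. Thus \eqref{cos} equals
\[
\sum_\pm\sum_{d\mid q}\ \sumstar_{\psi\bmod d}w_\pm(q,\psi)\psi(l)e(\pm l/q),\qquad w_\pm(q,\psi)\ll Q^{1/2+\eps}d^{-3/2}.
\]

Fix a smooth $U_1$ that is supported on $[1/16,8]$ and equals $1$ on $[1/8,4]$. For the $l=mn$ that occur in $\cB_q$, Mellin inversion gives
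\begin{equation}\label{mellin}
\omega(l/q)e(\pm l/q)=\int H_\pm(t)(l/q)^{-it}\,dt,
\end{equation}
where $2\pi H_\pm(t)=\int U_1(xQ/(MN))\omega(x)e(\pm x)x^{it-1}dx$. Put
\[
\cI_T=\{t:\ T/10\le|t|\le100T\}.
\]
If $T=MN/Q$, then $H_\pm(t)\ll T^{-1/2}$ by the second derivative test, and $H_\pm(t)\ll(T+|t|)^{-B}$ outside $\cI_T$ by partial integration. Otherwise $T=Q^\eps$ and $H_\pm(t)\ll1$, and the range $|t|>100T$ is negligible. In that case we let $\cI_T$ mean $[-100T,100T]$.

Let $\mu_F$ denote the coefficients of $1/L(s,F)$. We remove the condition $(mn,q)=1$ using
\[
\lambda(n)1_{(n,q)=1}=\sum_{f_1\mid(n,q^\infty)}\mu_F(f_1)\lambda(n/f_1),\qquad1_{(m,q)=1}=\sum_{f_2\mid(m,q)}\mu(f_2).
\]
Let $f$ be the radical of $f_1f_2$. Only terms with $f_1\le f^3$, $f_2\le f$ and $(f,d)=1$ survive, and for these $df\mid q$. We absorb $w_\pm(q,\psi)$ and the argument of $\cB_q$ into coefficients $c_q$. This gives
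\begin{multline*}
\sum_{q\sim Q}|\cB_q(M,N;\omega)|\ll1+\frac{Q^{1+\eps}}{\sqrt T}\sum_{\substack{f_1,f_2\\ f\le2Q}}\frac{|\mu_F(f_1)\mu(f_2)|}{\sqrt{f_1f_2}}\\
\times\sum_{d\le2Q}\frac1{d^{3/2}}\sumstar_{\psi\bmod d}\int_{\cI_T}|D_{N/f_1}(t,\psi)Z_{M/f_2}(t,\psi)C(t)|\,dt.
\end{multline*}
Here $C$ has the form \eqref{Cdef}, depends on $f$ and $\psi$, and is supported on multiples of $df$. We abbreviate the first two polynomials to $D$ and $Z$. Note that
\[
\sum_{\substack{f_1,f_2\\ f\le2Q}}\frac{|\mu_F(f_1)\mu(f_2)|}{\sqrt{f_1f_2f}}\le\prod_{p\le2Q}\Big(1+O\Big(\frac{1+|\lambda(p)|}p\Big)\Big)\ll Q^\eps.
\]
Put $\delta_0=\min(\eta/5,1/200)$. By Cauchy--Schwarz it suffices to show, for all $f_1,f_2$ and $1/2\le\Delta\le2Q$, that
\begin{equation}\label{Jgoal}
\mathcal J:=\frac{f\,\Sigma_1\Sigma_2}{\Delta^3TQ^2}\ll Q^{-\delta_0+\eps},
\end{equation}
where
\[
\Sigma_1=\sum_{d\sim\Delta}\ \sumstar_{\psi\bmod d}\int_{\cI_T}|D|^2dt,\qquad\Sigma_2=\sum_{d\sim\Delta}\ \sumstar_{\psi\bmod d}\int_{\cI_T}|ZC|^2dt.
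\]

\subsection{Mean values}
Write $D$ as a Mellin integral of $L(1/2+it+s,F\times\psi)$ and apply the functional equation. The dual sum can be truncated at $Q^\eps(\Delta T)^3f_1/N$. On the line $\Re s=0$ the factor in the functional equation has modulus one. Applying \eqref{HLS} either to $D$ or to its dual, we get
\[
\Sigma_1\ll Q^\eps\Big(\Delta^2T+\min\Big(\frac N{f_1},\frac{(\Delta T)^3f_1}N\Big)\Big).
\]
The minimum is at most each of $N$, $(\Delta T)^{3/2}$ and $(\Delta fT)^3/N$.

Apart from the factor $(df)^{-it}$, the polynomial $ZC$ has length $O(MQ/(df))$, and the squares of its coefficients sum to $O(Q^\eps/(df))$. By \eqref{MVT} and \eqref{Tbounds},
\[
\Sigma_2\ll Q^\eps\frac Tf\Big(\Delta+\frac{Q^2}{fN}\Big).
\]
Multiplying the two bounds gives
\[
\mathcal J\ll Q^\eps\Big(\frac{T^{3/2}}{Q^2}+\frac T{\Delta fN}+\min\Big(\frac1{\Delta f},\frac{f^2T^3}{N^2}\Big)\Big).
\]
This proves \eqref{Jgoal} if $\Delta f\ge Q^{\delta_0}$. It also does so if $\Delta f<Q^{\delta_0}$ and $N\ge T^{3/2}Q^{2\delta_0}$.

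\subsection{Large values}
It remains to treat $\Delta f<Q^{\delta_0}$ and $N<T^{3/2}Q^{2\delta_0}$. Since $N\ge N_0$, we have $T\ge Q^{1/4}$. So $T=MN/Q$, and
\[
M>Q^{1-2\delta_0}T^{-1/2}\ge Q^{17/45}.
\]
Also $\Sigma_1\ll\Delta^2NQ^\eps$, so $\mathcal J\ll Q^{\delta_0+\eps}(MQ)^{-1}\max_\psi\int_{\cI_T}|ZC|^2dt$. It is therefore enough to prove
\begin{equation}\label{LV}
\int_{\cI_T}|ZC|^2dt\ll MQ^{1+\eps}(Q^{-1/84}+Q^{-\eta}).
\end{equation}

Split $Z$ into progressions modulo $d$. Each has length at least $Q^{1/3}$, and $Q^{1/4}\ll|t|\le Q^{5/4}$. The exponent pair $(1/14,11/14)$ then gives $Z\ll M^{1/2}Q^{-1/168}$ on $\cI_T$.

The set where $|C|\le1/Q$ contributes $O(M)$ to \eqref{LV}. Divide the rest into $O(\cL)$ sets on which $\Lambda<|C|\le2\Lambda$, and let $R$ be the measure of one of them. We have $R\Lambda^2\ll T_0$ by \eqref{MVT}. By Lemma \ref{lem:GM}, either $R\Lambda^2\ll Q^{1+\eps}$ or $R\Lambda^4\ll T_0Q^{2/5+\eps}$.

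In the first case the pointwise bound for $Z$ gives a contribution $O(MQ^{1-1/84+\eps})$. In the second case $R\Lambda^3\ll T_0Q^{1/5+\eps}$. Since $\int_{\cI_T}|Z|^6dt\ll Q^\eps(T_0+M^3)$, H\"older's inequality bounds the contribution by
\[
Q^\eps(T_0+M^3)^{1/3}(T_0Q^{1/5})^{2/3}\ll Q^\eps\big(Q^{62/45-\eta}+MQ^{26/27}\big).
\]
As $MQ\ge Q^{62/45}$, this proves \eqref{LV}, and with it Proposition \ref{prop:box}. \qed

\section{Estimates for $\cP(q)$}\label{sec:dual}
We separate the variables in $W_4(lT_0/q^3)$ by Mellin inversion on $\Re s=1/\cL$. By Lemma \ref{lem:afe} this costs a factor $O(\cL_2)$.

\subsection{Proof of Proposition \ref{prop:dual}}
This is the argument of \cite{Luo,RY,LLL}, arranged to allow arbitrary weights and non-squarefree moduli. Truncate the sum at $l\le L=Q^{3+\eps}/T_0$ and use \eqref{Kflat}. Cauchy--Schwarz and Lemma \ref{lem:coeff}(a) give, up to a negligible error,
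\begin{equation}\label{CS}
\Big(\sum_{q\in\cS}|\cP(q)|\Big)^2\ll Q\cL^3\sum_{q,q'\in\cS}\Big|\sum_{l\in\mathbb Z}\Phi\Big(\frac lL\Big)\cK_q(l)\overline{\cK_{q'}(l)}\Big|,
\end{equation}
where $\Phi$ is a fixed smooth compactly supported majorant of $1_{[-1,1]}$. By Poisson summation the inner sum is
\[
\frac L{[q,q']}\sum_h\widehat\Phi\Big(\frac{hL}{[q,q']}\Big)\cC(h),\qquad\cC(h)=\sum_{l\bmod[q,q']}\cK_q(l)\overline{\cK_{q'}(l)}e\Big(\frac{hl}{[q,q']}\Big).
\]
Distinct primitive characters are orthogonal. Hence $\cC(0)=0$ if $q\ne q'$, and $0\le\cC(0)\le q$ if $q=q'$.

The sum $\cC(h)$ factors over the primes $p\mid qq'$. Let $r$ and $r'$ be the $p$-parts of $q$ and $q'$. Expand $\cK_r$ and $\cK_{r'}$ in additive characters. Exactly $(r,r')$ pairs of frequencies contribute, so the first part of Lemma \ref{lem:K} bounds the local factor by $O(\sqrt{rr'})$. If $p\mid q_2$ and $p\nmid h$, then $r=r'=p$ and the second part saves a further $\sqrt p$. Therefore
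\[
\cC(h)\ll\tau(qq')^{O(1)}Q\,(h,q_2)^{1/2}q_2^{-1/2}.
\]
The inner sum in \eqref{CS} is thus $\ll L1_{q=q'}+\tau(qq')^{O(1)}Qq_2^{-1/2}$, and the proposition follows. \qed

\subsection{Proof of Proposition \ref{prop:exc}}
Write $b=g*g$, where $\sum g(n)n^{-s}=(L(s,F)\zeta(s))^{1/2}$. Since $T_0\ge Q^{6/5}$, both variables of the convolution can be truncated at $Q^{19/10}$. Hence
\[
\sum_{q\in\cE}|\cP(q)|\ll1+\cL_2\sup_{\Re s=1/\cL}\ \sum_{q\in\cE}\ \sumstar_{\chi\bmod q}\Big|\sum_{l\le Q^{19/10}}\frac{g(l)\chi(l)}{l^{1/2+s}}\Big|^2.
\]
By Lemmas \ref{lem:wolke} and \ref{lem:coeff}(a), this is $\ll Q^2\cL^{-1+\eps}\cL^{1/2}$. \qed

\section{Proof of Proposition \ref{prop:pbox}}\label{sec:pbox}
In this section $T=MN/Q$. The ranges in the proposition imply
\begin{equation}\label{ranges}
Q^{6/5}\le T\le Q^2,\qquad Q^{1/5}\le M\ll Q\cL^\eps,\qquad Q\le N\ll Q^2\cL^{-1/2}.
\end{equation}

\subsection{Removal of small prime factors}
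\begin{lemma}\label{lem:small}
There is a set $\cU\subset\mathbb R$ of measure $O(Q^\eps)$ with the following property. Let $g\in\{1,\lambda\}$, $Q^{1/5}\le X\le Q^2$ and $\exp(\cL_2^3)\le y\le Q^{1/20}$. Let $z\asymp y^{1/\cL_2^2}$ be a power of two. For any integrable $w\ge0$ supported on $|t|\le Q^3$,
\[
\int_{t\notin\cU}\Big|\sum_n\frac{g(n)}{n^{1/2+it}}U\Big(\frac nX\Big)\Big|^2w(t)\,dt\ll\int|R_0|^2w\,dt+\cL^\eps\sup K\int|R_K|^2w\,dt.
\]
Here $R_0(t)=\sum_{X/2\le n\le2X}\beta_nn^{-1/2-it}$ for some $\beta$ with $\|\beta\|_2^2\ll X\cL^{-B}$. The supremum is over $1\le K\le4y$ and over all $R_K(t)=\sum_{n\sim X/K}\beta_nn^{-1/2-it}$ with $|\beta_n|\le|g(n)|$ and $\beta$ supported on $z$-rough integers.
\end{lemma}
\begin{proof}
Put $\sigma=1-1/\cL_2$. Call $|t|\le2Q^3$ bad if $|\sum_{p\sim P}g(p)p^{-\sigma-it}|>P^{-\eps}$ for some $g\in\{1,\lambda\}$ and some power of two $P\in[\cL^{1/\eps},Q]$. For given $g$ and $P$, raise this sum to the power $k=\lceil3\cL/\log P\rceil$, noting that $k\le P^\eps$ and $P^k\le Q^4$. By the discrete mean value theorem \cite[Theorem 9.4]{IK} and \eqref{RS}, any $1$-separated set of such $t$ has size
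\[
\ll\cL\,P^{2\eps k}(2P)^k\,k!\,\big(O(P^{1-2\sigma})\big)^k\ll\cL P^{5\eps k}\ll Q^{21\eps}.
\]
Let $\cU$ be the set of points within $Q^\eps$ of a bad point. Its measure is $Q^{O(\eps)}$.

Let $L_z(s)$ be the Euler product of $g$ over $p\le z$. By \eqref{satake} we have $L_z(s)\ll\exp|\sum_{p\le z}g(p)p^{-s}|$ on $\Re s=\sigma$. Suppose that $|t|\le Q^3$ and $t\notin\cU$. If $|v|\le Q^\eps$, then $t+v$ is not bad, and estimating the primes $p\le2\cL^{1/\eps}$ trivially gives $L_z(\sigma+it+iv)\ll\cL_2^{O(1)}$. For larger $|v|$ we use \eqref{gevrey} and the trivial bound $\exp(O(z^{1/\cL_2}\cL_2))=\exp(Q^{o(1)})$. So for all real $v$,
\begin{equation}\label{Lz}
\widetilde U(\sigma-\tfrac12+iv)L_z(\sigma+it+iv)\ll\cL^\eps(1+v^2)^{-1}.
\end{equation}

Now write $n=n_1n_2$ with $n_1$ $z$-smooth and $n_2$ $z$-rough. The terms with $n_2\le X/(2y)$ have $n_1\ge y$. They form $R_0$, by Lemma \ref{lem:coeff}(c). The other terms sum to
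\[
\frac1{2\pi}\int\widetilde U(\sigma-\tfrac12+iv)L_z(\sigma+it+iv)X^{\sigma-1/2+iv}\sum_{X/(2y)<n_2\le2X}\frac{g(n_2)}{n_2^{\sigma+it+iv}}\,dv.
\]
Split the sum into ranges $n_2\sim X/K$ with $K=1,2,4,\dots$. Including the power of $X$, each range gives $K^{1/2-1/\cL_2}$ times a polynomial of type $R_K$. Since $\sum_KK^{-1/\cL_2}\ll\cL_2$, the lemma follows from \eqref{Lz} and Minkowski's inequality.
\end{proof}

\subsection{Two mean values}
In the next two lemmas, $C$ has the form \eqref{Cdef} and is supported on primes.

\begin{lemma}\label{lem:sieve}
Let $\beta$ be supported on $[X/2,2X]$, where $1\le X\le Q^{99/100}$. For $T_1\ge1$,
\[
\int_{-T_1}^{T_1}\Big|\sum_m\frac{\beta_m}{m^{1/2+it}}\Big|^2|C(t)|^2dt\ll\frac{T_1}{X\cL}\|\beta\|_2^2+\frac Q{X\cL^{2-\eps}}\|\beta\|_1^2.
\]
\end{lemma}
\begin{proof}
By \eqref{MVT} the integral is
\[
\ll\frac{T_1}{XQ}\sum_{m,m'}|\beta_m\beta_{m'}|\sum_{|j|\ll XQ/T_1}\#\{q,q'\sim Q\text{ prime}:\ mq-m'q'=j\}.
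\]
If $j=0$, then $q=q'$ and $m=m'$, which gives the first term. If $j\ne0$, then $d=(m,m')$ must divide $j$. The solutions are $q=q_0+km'/d$ and $q'=q_0'+km/d$, with $k$ in an interval of length $\asymp Qd/X\ge Q^{1/100}$. Each prime $p\le Q$ with $p\nmid mm'j$ excludes two classes of $k$. So there are $O(QdX^{-1}\cL^{-2+\eps})$ solutions. Summing over the $O(XQ/(dT_1))$ non-zero values of $j$ gives the second term.
\end{proof}

\begin{lemma}\label{lem:det}
Assume \eqref{ranges} and $M>Q^{99/100}$. Then
\[
\int_{\cI_T}|Z_M(t)C(t)|^2dt\ll T\cL^{-1}+MQ^{1-1/30}.
\]
\end{lemma}
\begin{proof}
Let $\Phi\ge0$ be smooth and even, supported on $1/20\le|x|\le200$, and at least $1$ on $[1/10,100]$. Put $h(m)=m^{-1/2}U(m/M)$ and $J=MQ/T$, so that $\cL^{1/2}\ll J\le Q^{9/10}$. The integral is at most
\[
\int\Phi\Big(\frac tT\Big)|Z_MC|^2dt=\frac TQ\sum_j\ \sum_{mq-m'q'=j}h(m)h(m')c_q\overline{c_{q'}}\,w_j(m'q'),
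\]
where $w_j(x)=\widehat\Phi(\frac T{2\pi}\log(1+j/x))$. For $j=0$ we have either $q=q'$ and $m=m'$, or $m=kq'$ and $m'=kq$ for some $k$. These terms contribute $O(T/\cL)$. The terms with $|j|>JQ^\eps$ are negligible.

For the other $j$ we have $x^iw_j^{(i)}(x)\ll_i1$ when $x\asymp MQ$. We may therefore separate $m'$ from $q'$ by Mellin inversion and apply Lemma \ref{lem:BC}. The error terms total
\[
\ll\frac TQ\cdot\frac JM\cdot Q^{39/20+\eps}=Q^{39/20+\eps}\ll MQ^{1-1/30}.
\]
Since $0<|j|<Q$, only $q\ne q'$ occur in the main terms, which total
\[
\frac TQ\sum_{q\ne q'}\frac{c_q\overline{c_{q'}}}{qq'}\int h\Big(\frac x{q'}\Big)\sum_{0<|j|\le JQ^\eps}h\Big(\frac{x+j}q\Big)w_j(x)\,dx.
\]
Put $H=2\pi x/T\asymp J$. Each term of the $j$-sum equals $h(x/q)\widehat\Phi(j/H)+O(M^{-1/2}Q^\eps/T)$. As $H>200$, Poisson summation gives $\sum_{j\in\mathbb Z}\widehat\Phi(j/H)=H\sum_k\Phi(kH)=0$. So the $j$-sum is $O(M^{-1/2})$, and the main terms are $O(T/\cL^2)$.
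\end{proof}

\subsection{Completion of the proof}
For prime $q$ and any $l$, \eqref{cos} gives
\[
\sumflat_{\chi\bmod q}\bar\epsilon_\chi\chi(l)=\frac{q-1}{\sqrt q}\cos\Big(\frac{2\pi l}q\Big)+\frac1{\sqrt q}-\sqrt q\,1_{q\mid l}.
\]
Since $L(s,F)$ is entire, Mellin inversion gives $D_N(0)\ll1$ and $D_N(0)-D_N(0,\chi_0)\ll q^{\theta-1/2}$. Also $Z_M(0)\ll\sqrt M$ and $Z_M(0)-Z_M(0,\chi_0)\ll\sqrt M/q$. So the last two terms contribute $O(q^\theta\sqrt M)=O(Q^{9/10})$ to $\cB_q$. By \eqref{mellin},
\[
\sum_q\alpha_q\cB_q(M,N;1)\ll\frac Q{\sqrt T}\int_{\cI_T}|D_N(t)Z_M(t)C(t)|\,dt+Q^{19/10},
\]
where $C$ is supported on primes and does not depend on $M$ or $N$.

By \eqref{ranges}, van der Corput's estimates \cite[\S8.3]{IK} give $Z_M(t)\ll M^{1/2}Q^{-c}$ on $\cI_T$. We also have $C(t)\ll Q^{1/2}$ and $\int_{\cI_T}|D_N|^2dt\ll N\cL$. Hence $t\in\cU$ contributes $O(Q^{2-c/2})$. Put
\[
X_{M,N}=\frac1N\int_{\cI_T\setminus\cU}|D_N|^2dt,\qquad Y_{M,N}=\frac1{MQ}\int_{\cI_T\setminus\cU}|Z_MC|^2dt.
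\]
By Cauchy--Schwarz it suffices to show that
\begin{equation}\label{XYgoal}
\sum_{M,N}(X_{M,N}Y_{M,N})^{1/2}\ll\cL^{-5/4+\eps},
\end{equation}
where here and below $M$ and $N$ are restricted as in the proposition. If one of $M,N$ is fixed, each $t$ lies in $O(1)$ of the sets $\cI_T$.

We first claim that for each $N$,
\begin{equation}\label{Xbound}
\sum_MX_{M,N}\ll\cL^\eps\nu^{-2}.
\end{equation}
For $\nu\le\cL_2^4$ this follows from \eqref{MVT}, because $T\ll N\cL^\eps$. For larger $\nu$, the sets $\cI_T$ lie in $[-T_1,T_1]$ with $T_1\asymp Ne^{-\nu}$. Apply Lemma \ref{lem:small} with $y=e^{\nu/50}$ and $w=1_{[-T_1,T_1]}$. The polynomial $R_0$ contributes $O(N\cL^{-B})$. Since $N/(KT_1)\ge z$, the $z$-rough integers have density $O(1/\log z)$ in every interval of length $N/(KT_1)$. The first inequality in \eqref{MVT} and Lemma \ref{lem:coeff}(b) therefore give
\[
K\int_{-T_1}^{T_1}|R_K|^2dt\ll\frac{K\|\beta\|_2^2}{\log z}\ll\frac{N\cL^\eps}{(\log z)^2}.
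\]
As $\log z\asymp\nu/\cL_2^2$, this proves \eqref{Xbound}.

\subsubsection{\textbf{$M$ large}}
Suppose that $M>Q^{99/100}$. Lemma \ref{lem:det} gives $Y_{M,N}\ll N/(Q^2\cL)+Q^{-1/30}$. Apply Cauchy--Schwarz in $M$ and use \eqref{Xbound}. These terms contribute to \eqref{XYgoal}
\[
\ll\cL^\eps\sum_{N\le N_\nu}\nu^{-1/2}\Big(\frac N{Q^2\cL}+Q^{-1/30}\Big)^{1/2}\ll\cL^{-5/4+\eps}.
\]

\subsubsection{\textbf{$M$ small}}
Suppose that $M\le Q^{99/100}$, so that $\nu\asymp\cL$. Group the $N$ according to $\xi\le\log(Q^2/N)<2\xi$, where $\xi=1,2,4,\dots$ and $\xi\le\cL$. For fixed $M$ and for $N$ in one group, the sets $\cI_T$ lie in $[-T_1,T_1]$ with $T_1\ll MQ\min(e^{-\xi},\cL^{-1/2})$. We claim that
\begin{equation}\label{Ybound}
\sum_{N\text{ in the group}}Y_{M,N}\ll\cL^{-3/2+\eps}\xi^{-2}.
\end{equation}
For $\xi\le\cL_2^4$ this follows from Lemma \ref{lem:sieve}. For larger $\xi$, apply Lemma \ref{lem:small} with $g=1$, $y=e^{\xi/50}$ and $w=|C|^21_{[-T_1,T_1]}$. By Lemma \ref{lem:sieve}, the polynomial $R_0$ contributes $O(MQ\cL^{-B})$. For $R_K$ we have $\|\beta\|_1\ll M/(K\log z)$, so the same lemma gives
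\[
K\int|R_K|^2w\,dt\ll KT_1+\frac{MQ}{\cL^{2-\eps}(\log z)^2}\ll MQ\cL^{-2+\eps}\xi^{-2}.
\]
This proves \eqref{Ybound}.

Each group has $O(\xi)$ values of $N$, and there are $O(\cL)$ values of $M$. By Cauchy--Schwarz, \eqref{Xbound} and \eqref{Ybound}, the group contributes
\[
\ll\cL^\eps\big(\xi\cL^{-2}\big)^{1/2}\big(\cL^{-1/2}\xi^{-2}\big)^{1/2}=\cL^{-5/4+\eps}\xi^{-1/2}.
\]
Summing over $\xi$ proves \eqref{XYgoal}. \qed

\section{Estimates for $\cP_\nu(q)$}\label{sec:pdual}
Let $q$ be prime and let $\kappa$ be as in Lemma \ref{lem:FKMS}. Split $\cM_\nu$ according to whether $M\le Q^{1/2+\kappa}$ or not. Let $Z(\chi)$ be the sum of $Z_M(0,\chi)$ over one of the two parts. By \eqref{poisson}, we are in one of the following cases.
\begin{enumerate}
\item[(I)] $Z(\chi)=\sum\beta_m\chi(m)$, where $\beta_m\ll m^{-1/2}$ is supported on $m\le2Q^{1/2+\kappa}$. This part is empty unless $\nu\asymp\cL$.
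\item[(II)] $Z(\chi)=\epsilon_\chi\sum\beta_m\bar\chi(m)$, where $\beta_m\ll m^{-1/2}(1+m/M^*)^{-B}$ and $M^*=\min(e^{2\nu},Q^{1/2-\kappa})$.
\end{enumerate}
Put
\[
G(n)=\frac1{\sqrt q}\sumflat_{\chi\bmod q}\epsilon_\chi^2Z(\chi)\bar\chi(n),\qquad X_0=\frac{q^3}{N_\nu}\asymp\frac{Q\cL^{3/2}}\nu.
\]
Proposition \ref{prop:pdual} will follow from the bound
\begin{equation}\label{Ggoal}
\sum_n\frac{\overline{\lambda(n)}}{\sqrt n}G(n)W_3\Big(\frac n{X_0}\Big)\ll(\nu X_0)^{1/2}\cL^{-1+\eps}.
\end{equation}

\subsection{Correlations}
\begin{lemma}\label{lem:corr}
Let $\cC(u,v;h)=\sum_{n\bmod q}G(un)\overline{G(vn)}e(hn/q)$. If $1\le u,v\le q^{1/10}$, then $\cC(u,v;0)\ll q\nu(u,v)/\sqrt{uv}$. If $q\nmid uvh$, then $\cC(u,v;h)\ll q^{1-\kappa/2}$.
\end{lemma}
\begin{proof}
We have $\cC(u,v;0)=(1-1/q)\sum^\flat_\chi|Z(\chi)|^2\bar\chi(u)\chi(v)$. Open the square and add the principal character, at a cost of $\|\beta\|_1^2\ll q^{2/3}$. The terms with $m$ or $m'$ above $q^{2/3}$ are negligible. For the others, the congruence $um\equiv\pm vm'\pmod q$ forces $um=vm'$. In both cases $\sum_{um=vm'}|\beta_m\beta_{m'}|\ll\nu(u,v)/\sqrt{uv}$, and the first bound follows.

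Now let $q\nmid uvh$. In case (II), \eqref{Kflat} gives $G(n)=\frac12\sum_\pm\sum_m\beta_m\cK_q(\pm mn)$. Lemma \ref{lem:K} then yields $\cC(u,v;h)\ll\sqrt q\,\|\beta\|_1^2\ll q^{1-\kappa}$.

In case (I) we have $G(n)=\frac12\sum_\pm\sum_m\beta_mJ(\pm n\bar m)$, where
\[
J(n)=q^{-1/2}\sumstar_{\chi\bmod q}\epsilon_\chi^2\bar\chi(n)=\Kl_2(n;q)+O(q^{-1}+q^{-1/2}1_{q\mid n}).
\]
Let $q\nmid aa'$. The solutions in units of $ax+a'x'+h\equiv0$ are $\bar x=-a\bar h(1+w)$, $\bar x'=-a'\bar h(1+\bar w)$ with $w\ne0,-1$. Opening the Kloosterman sums therefore gives
\[
\sum_{n\bmod q}J(an)\overline{J(a'n)}e\Big(\frac{hn}q\Big)=\sqrt q\,e\Big(-\frac{(a+a')\bar h}q\Big)\Kl_2(aa'\bar h^2;q)+O(1).
\]
Take $a=\pm u\bar m$ and $a'=\pm v\bar m'$, and absorb the exponential into the coefficients. Split $m$ and $m'$ into dyadic ranges. Use Lemma \ref{lem:FKMS} if both ranges exceed $q^{2/5}$, and Weil's bound otherwise. This gives
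\[
\cC(u,v;h)\ll\cL^2\big(q^{1-\kappa}+q^{19/20+\kappa/2}\big)\ll q^{1-\kappa/2}.\qedhere
\]
\end{proof}

Fix a smooth compactly supported $\Phi\ge1_{[0,2]}$. Let $\gamma$ be supported on $u\sim K$ with $u\le q^{1/10}$, let $q\nmid d$, and let $Y/d\ge q^{1/10}$. Note that $\cC(du,dv;0)=\cC(u,v;0)$. In Poisson summation modulo $q$, the non-zero frequencies divisible by $q$ are negligible. So Lemma \ref{lem:corr} gives
\begin{equation}\label{Gmean}
\sum_{n\equiv0\,(d)}\Phi\Big(\frac nY\Big)\Big|\sum_u\gamma_uG(un)\Big|^2=\frac Yd\,\mathfrak S+O\big(q^{1-\kappa/2}\|\gamma\|_1^2\big),
\end{equation}
where $\mathfrak S$ does not depend on $d$ and
\[
\mathfrak S\ll\frac\nu K\sum_{u,v}|\gamma_u\gamma_v|(u,v)\ll\nu K^{1/2}\|\gamma\|_2^2.
\]
In particular, for all $X\ge1$,
\begin{equation}\label{GL2}
\sum_{n\le X}|G(n)|^2\ll\nu X+q^{1-\kappa/2}.
\end{equation}

\subsection{Proof of Proposition \ref{prop:pdual}}
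Insert the partition of unity $U(n/X)$, with $X=1,2,4,\dots$, into \eqref{Ggoal}. By Cauchy--Schwarz and \eqref{GL2}, the ranges $X\le q^{1-\kappa/2}$ and $X>Q^2$ contribute $O(q^{1/2-\kappa/5})$.

For the other $X$, put $y=q^{\kappa/20}$ and $z=y^{1/\cL_2^2}$. Write $n=un'$ with $u$ $z$-smooth and $n'$ $z$-rough. By Cauchy--Schwarz, Lemma \ref{lem:coeff}(c) and \eqref{GL2}, the terms with $u>y$ contribute
\[
\ll(1+X/X_0)^{-B}(\nu X)^{1/2}\cL^{-B}.
\]
Split the remaining terms into dyadic ranges $u\sim K$, and separate $u$ from $n'$ in the smooth weight by Mellin inversion. This gives a factor $O((1+X/X_0)^{-B})$ times sums of the form
\[
S_K=\sum_{\substack{X/(4K)\le n'\le2X/K\\ n'\ z\text{-rough}}}\frac{|\lambda(n')|}{\sqrt{n'}}\Big|\sum_{u\sim K,\ u\le y}\gamma_uG(un')\Big|,\qquad|\gamma_u|\le\frac{|\lambda(u)|}{\sqrt u}.
\]
Apply Cauchy--Schwarz in $n'$. The sum of $|\lambda(n')|^2/n'$ is $\ll\cL^{-1+\eps}$ by Lemma \ref{lem:coeff}(b). In the other factor, majorize the indicator of the $z$-rough integers by $\sum_{d\mid n'}\varrho_d$. Here $|\varrho_d|\le1$ are upper bound sieve weights, supported on $d\le y$, with $\sum_d\varrho_d/d\ll1/\log z$; see \cite[Lemma 6.3]{IK}. Since $\|\gamma\|_2\ll1$, \eqref{Gmean} with $Y=X/K$ gives
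\[
S_K^2\ll\cL^{-1+\eps}\Big(\frac{\nu X}{K^{1/2}\log z}+y^2q^{1-\kappa/2}\Big).
\]
Summing over $K$, we find that each $X$ contributes
\[
\ll(1+X/X_0)^{-B}\big((\nu X)^{1/2}\cL^{-1+\eps}+q^{1/2-\kappa/6}\big).
\]
Summing over $X$ proves \eqref{Ggoal}, and with it Proposition \ref{prop:pdual}. \qed

\end{document}
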